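# Reconstruction of Dirac and Majorana Masses from Ordinary Oscillations with Sterile Neutrinos

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine when ordinary vacuum oscillations, without any chirality flip, fix the whole neutrino mass matrix. Consider $n$ active flavors, $N$ light states and a left-handed Majorana mass matrix of rank at most $h$, and put $D=(n-h)(n-h+1)$. For generic parameters the mass matrix is unique if $N<D$, has finitely many possible values if $N=D$, and has $N-D$ free parameters if $N>D$. For three light right-handed neutrinos and no left-handed Majorana mass, we give six necessary and sufficient sum rules and closed formulas for all masses and all five Majorana phases. These oscillations imply Majorana neutrinos if there are at most seven singlets, and a Dirac model with eight singlets reproduces them exactly.

## I. Introduction

Neutrino oscillations were proposed by Pontecorvo and by Maki, Nakagawa and Sakata, and were established in atmospheric neutrinos in 1998 [1]. They measure mass squared differences, mixing angles and Dirac phases. For an unconstrained mass matrix they are blind to the absolute masses and the Majorana phases [2].

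Short-baseline anomalies have motivated many searches for light sterile neutrinos, whose existence has not been established [3]. The simplest candidates are the right-handed neutrinos of the seesaw Lagrangian [4].

Kimura and Takamura [5] obtained the oscillation probabilities for Dirac and Majorana mass terms together from the Dirac equation, and drew two conclusions. The Majorana phases can in principle be measured through chirality-flipping channels, which are suppressed by $m^2/E^2$. Also, oscillations into sterile states would strongly suggest that neutrinos are Majorana particles. The flipping terms have since been studied in field theory [6], and their physical meaning has been disputed [7].

It is also known that the seesaw correlates masses with mixings. Exact parametrizations extending that of Casas and Ibarra [8] were given in [9,10], and recent studies of the exact seesaw relation include [11]. The work closest to ours is by de Gouvêa and Huang [12]. They proposed testing the low-energy seesaw through these correlations. In a model with two active and two sterile neutrinos they pointed out that a Majorana phase enters ordinary oscillations, while the evidence for Majorana neutrinos remains circumstantial. The reconstruction of the high-scale seesaw in [13] needs the lepton-number-violating operator as an input. To our knowledge, these works do not decide whether oscillation probabilities alone determine the mass matrix, or which other models give the same probabilities.

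In this paper, we answer both questions for any number of generations, with no expansion in the active-sterile mixing. We find the exact number of sterile neutrinos at which the determination fails. Below that number, the flipping probabilities of [5] are predictions with no free parameter. We also turn the suggestion of Majorana neutrinos into a sharp statement about the number of singlets.

Section II fixes the notation. Section III illustrates the mechanism in one generation. Section IV proves the general result. Section V gives explicit formulas in three generations, and Section VI is a summary.

## II. Notation

We take $n$ active fields $\nu_L$ and $N-n$ light singlets $\nu_R^c$. Their symmetric mass matrix is diagonalized by a unitary matrix $U$,

$$
M=\begin{pmatrix}M_L&m_D^T\\ m_D&M_R\end{pmatrix},\qquad U^TMU=\hat m={\rm diag}(m_1,\dots,m_N). \tag{1}
$$

Let $V$ be the $n\times N$ matrix of active rows of $U$, with columns $u_j$. Then $VV^\dagger=1$ and

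$$
M_L^*=V\hat mV^T=\sum_j m_j\,u_ju_j^T. \tag{2}
$$

We identify models that differ by a rephasing of the active fields and a unitary rotation of the singlets. Any $V$ with orthonormal rows can be completed to a unitary matrix, so $(\hat m,V)$ specifies a model.

With $E_j=\sqrt{p^2+m_j^2}$, the amplitudes of [5] between active fields are

$$
A(\nu_{\alpha L}\to\nu_{\beta L})=\sum_jV_{\alpha j}^*V_{\beta j}\Big(\cos E_jt-i\frac{p}{E_j}\sin E_jt\Big), \tag{3}
$$

$$
A(\nu_{\alpha L}\to\nu_{\beta L}^c)=-i\sum_jV_{\alpha j}^*V_{\beta j}^*\frac{m_j}{E_j}\sin E_jt. \tag{4}
$$

Our only input is the ultrarelativistic limit of (3), which is the standard formula

$$
P_{\alpha\beta}(\tau)=|A_{\alpha\beta}(\tau)|^2,\qquad A_{\alpha\beta}(\tau)=\sum_jV_{\alpha j}^*V_{\beta j}e^{-im_j^2\tau}. \tag{5}
$$

Here $\tau$ is the baseline divided by $2E$. We assume that $P_{\alpha\beta}$ is known for all active $\alpha,\beta$ on an interval of $\tau$, and hence for all $\tau$ by analyticity. The reconstruction is therefore independent of the dispute over chiral oscillations.

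We classify models by

$$
{\rm rank}\,M_L\le h,\qquad r=n-h,\qquad D=r(r+1). \tag{6}
$$

If there is no Higgs triplet and all singlets are light, then $h=0$ at tree level. Integrating out $h$ further heavy singlets gives (6) at leading order in their inverse masses. The value $h=n$ imposes no condition and is the general case of [5].

We assume $N\ge 2n-h$, which by Sylvester's rank inequality is necessary for all masses to be nonzero. The parameter space is the manifold of $(\hat m,V)$ with $0<m_1<\dots<m_N$ and ${\rm rank}\,M_L=h$. *Generic* means outside a subset of measure zero. A *rival* is any model with the same $n$ and the same probabilities (5). It may have any number $N'$ of states, including degenerate or massless ones.

## III. Reconstruction in One Generation

In this section, we take $n=1$, $N=2$ and $V=(c,\,se^{i\phi})$, with $c=\cos\theta$ and $s=\sin\theta$. The survival probability gives $\sin^22\theta$ and $\Delta=m_2^2-m_1^2$. For arbitrary $M_L$, both $m_1$ and $\phi$ are free.

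If $M_L=0$, Eq. (2) reads $m_1c^2+m_2s^2e^{2i\phi}=0$. This forces $\theta<\pi/4$ and

$$
e^{2i\phi}=-1,\qquad m_1=s^2\sqrt{\frac{\Delta}{\cos2\theta}},\qquad m_2=c^2\sqrt{\frac{\Delta}{\cos2\theta}}. \tag{7}
$$

These are the familiar one-generation seesaw relations. They fix (4) completely.

However, one more singlet allows the mass term

$$
-\mathcal L=\sqrt\Delta\;\overline{N_R}\,(s\,\nu_L+c\,S_L)+{\rm h.c.} \tag{8}
$$

It conserves lepton number and gives the same survival probability, through unsuppressed $\nu_L\to S_L$ oscillations. Dirac realizations of sterile oscillations are well known [9,10]. They show that any inference of Majorana neutrinos must limit the number of singlets.

## IV. Reconstruction in Two Generations or More

In this section, we treat arbitrary $n$ and $N\ge3$. We first list all rivals, and then count those that satisfy (6).

### The list of rivals

Suppose that all $V_{\alpha j}\neq0$ and that the $m_j^2$ are linearly independent over the rationals. We use the factorization argument of phase retrieval [14].

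The amplitudes $A_{\alpha\beta}$, and the amplitudes $A'_{\alpha\beta}$ of a rival, contain finitely many frequencies. Extend $m_2^2-m_1^2,\dots,m_N^2-m_1^2$ to a rational basis of the span of these frequencies. Divide the basis by an integer $\ell$ so that all frequencies have integer coordinates. All amplitudes then lie in one ring of Laurent polynomials, which has unique factorization. Up to a monomial,

$$
A_{\alpha\beta}=c_1+c_2\xi_2^{\ell}+\dots+c_N\xi_N^{\ell},\qquad c_j\ne0 .
$$

The first $N-1$ terms form a nonconstant square-free polynomial. Hence $A_{\alpha\beta}$ is irreducible by Eisenstein's criterion in $\xi_N$.

Complex conjugation at real $\tau$ is an automorphism of the ring. The equality $A'A'^*=AA^*$ therefore shows that $A'_{\alpha\beta}$ has exactly one irreducible factor. It equals $A_{\alpha\beta}$ or $A_{\alpha\beta}^*$, times a constant phase and a factor $e^{-ix\tau}$. Its frequencies are

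$$
m_j'^2=\sigma m_j^2+x,\qquad\sigma=\pm1. \tag{9}
$$

So far $\sigma$ and $x$ could depend on the channel. For each mass level of the rival, let $\Pi=\sum u'u'^\dagger\ge0$, summed over the states of that mass. If $\Pi_{\beta\alpha}\neq0$, then $\Pi_{\alpha\alpha}$ and $\Pi_{\beta\beta}$ are nonzero. Every channel has exactly $N$ frequencies, so all channels have the same ones. Rational independence excludes a reflection symmetry of the set $\{m_j^2\}$. Thus $\sigma$ and $x$ are common to all channels.

For $\sigma=1$ we now have $(\Pi_j)_{\beta\alpha}=c_{\beta\alpha}V_{\beta j}V_{\alpha j}^*$, with $|c_{\beta\alpha}|=1$. The matrix $(c_{\beta\alpha})$ is positive semidefinite, so it has rank one and is removed by rephasing the active fields. Therefore $\Pi_j=u_ju_j^\dagger$. For $\sigma=-1$ the same holds with $u_j^*$ in place of $u_j$.

The rival's columns in level $j$ are thus $a_{jk}u_j$, or their conjugates, with $\sum_k|a_{jk}|^2=1$. All other states are decoupled. Put

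$$
w_j=m_j'\sum_ka_{jk}^2,\qquad W={\rm diag}(w_j).
$$

By (2), the rival satisfies (6) exactly when

$$
{\rm rank}\,(VWV^T)\le h. \tag{10}
$$

The allowed values of $w_j$ are

$$
|w_j|=m_j'\ \ \text{for a single state},\qquad |w_j|\le m_j'\ \ \text{for a degenerate level}. \tag{11}
$$

Two states with $a_j=e^{i\chi}(\cos\eta,\,i\sin\eta)$ realize every value in the second case. Conversely, every solution of (9)–(11) defines a rival.

If $w_j=0$ and $m_j'>0$, a real rotation brings $a_j$ to $(1,i,0,\dots)/\sqrt2$. The active fields then contain only the left-handed half of a Dirac field. Hence the coupled states conserve lepton number if all $w_j$ vanish, and otherwise (4) is nonzero. We call a rival *Dirac* if $w=0$.

A common phase of $w$ is a rephasing of the active fields. For $N'=N$, solutions with different $w$ modulo this phase are inequivalent. Indeed, equivalent models with distinct masses have mixing matrices related by row phases and column signs, and all $V_{\alpha j}$ are nonzero.

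### General position

Condition (10) is unchanged by $V\to gV$ for invertible $g$. We may therefore drop unitarity. For fixed $\hat m$, define

$$
\mathcal S=\{X\in\mathbb C^{n\times N}:\ {\rm rank}\,X=n,\ {\rm rank}\,L=h\},\qquad L=X\hat mX^T.
$$

The map $X\mapsto L$ is a submersion, so $\mathcal S$ is a complex manifold. Each $X$ is uniquely $gV$ with $g$ positive Hermitian, so null sets of $X$ and of $V$ correspond. We denote the columns of $X$ also by $u_j$.

Let the $r$ rows of $B$ span the left null space of $L$, and put $Y=BX$. Then $Y\hat mY^T=0$. Almost every $X$ has the following property.

> **(G)** All $n\times n$ minors of $X$ and all $r\times r$ minors of $Y$ are nonzero.

To prove this, let the connected group $G=\{O:O\hat mO^T=\hat m,\ \det O=1\}$ act by $X\to XO$. A maximal minor is nonzero exactly when the row space is complementary to a certain coordinate subspace. Any subspace has a complement on which the bilinear form $\hat m$ is nondegenerate, because both requirements define nonempty Zariski-open sets. By Witt's theorem, an isometry maps this complement onto the coordinate subspace. A coordinate reflection corrects its determinant if necessary.

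Each minor is thus a nonzero analytic function of $O$, and Fubini's theorem gives (G). The left action of $U(n)$ shows in the same way that generically all $V_{\alpha j}\ne0$.

By Witt's theorem, $G$ is also transitive on each component of the manifold of isotropic $r$-planes. So a property that holds for almost every isotropic $r$-plane holds for the row space of $Y$ for almost every $X$.

### Independence of the constraints

Call $w$ *admissible* if it is not a multiple of $(m_1,\dots,m_N)$ and has more than $h$ nonzero entries. Let $X$ satisfy (G), let $w$ be admissible, and suppose that $L'=XWX^T$ has rank $h'\le h$. We show that the conditions ${\rm rank}\,L=h$ and ${\rm rank}\,L'=h'$ on $X$ are transverse. For $h=0$ and distinct $w_j/m_j$, this is the classical smoothness of the variety of linear spaces on two quadrics [15]. We also need coinciding ratios and $h>0$.

The conormal space to the symmetric matrices of rank $h$ at $L$ consists of the symmetric $S$ with $SL=0$. If transversality fails, there are symmetric $(S,S')\ne0$ with $SL=S'L'=0$ and ${\rm tr}(S\,\delta L+S'\delta L')=0$ for all $\delta X$. The last condition is

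$$
Su_j=-\rho_jS'u_j,\qquad\rho_j=w_j/m_j. \tag{12}
$$

The $u_j$ span $\mathbb C^n$, so $S'\neq0$. Choose $k$ with $a=S'u_k\ne0$. Then $a^TL'=0$.

Symmetry of $S$ and $S'$ in (12) gives $(\rho_j-\rho_k)\,a^Tu_j=0$. Thus $a^Tu_j=0$ on the nonempty set $J=\{j:\rho_j\ne\rho_k\}$. By (G), $|J|<n$ and these $u_j$ are independent. Moreover,

$$
L'=\rho_kL+\sum_{j\in J}m_j(\rho_j-\rho_k)\,u_ju_j^T. \tag{13}
$$

There are two cases.

- If $\rho_k=0$, the rank of $L'$ is $|J|$. This is the number of nonzero entries of $w$, so it exceeds $h$.
- If $\rho_k\ne0$, Eq. (13) gives $a^TL=0$, so $a^T=b^TB$ with $b\neq0$. Then $b^T$ annihilates the columns of $Y$ in $J$, and (G) gives $|J|<r$. By (G) again, the $u_j$ with $j\in J$ are independent modulo the range of $L$. Hence ${\rm rank}\,L'=h+|J|>h$.

Both cases contradict $h'\le h$, which proves transversality.

Now let admissible vectors $w(\omega)$ depend smoothly on $q$ real parameters. Symmetric matrices of rank $h'$ have real codimension $(n-h')(n-h'+1)$. By transversality, the pairs $(X,\omega)$ satisfying (G) and ${\rm rank}\,L'=h'$ form a manifold of that codimension in the product space. Apply Sard's theorem to its projection on $\mathcal S$. For almost every $X$, the set of solutions $\omega$ is empty or is a manifold of dimension

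$$
q-(n-h')(n-h'+1)\ \le\ q-D. \tag{14}
$$

In particular, there is no solution if $q<D$. This type of count was used for phase retrieval with generic frames in [16]. That result does not apply directly here, because the matrices $u_ju_j^T$ are not generic vectors.

### Counting the solutions

Take $h<n$. A rival with $N'$ states has $k\le N'-N$ degenerate levels. Its vector $w$ is described by $x$, by $N-1$ relative phases and by $k$ moduli. A massless level fixes $x$ and gives a smaller family. The admissible rivals are therefore covered by finitely many families with $q\le N'$. By (14), generically there is none if $N'<D$.

It remains to examine the $w$ that are not admissible.

Suppose first that at most $h$ entries are nonzero. At most one entry vanishes through a massless level, and every other zero needs a degenerate level. Hence $N'\ge2N-h-1$. This value is always attained: make the lightest level massless, keep $h$ single states, and make the other levels Dirac.

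Suppose next that $w_j=\lambda m_j$ and $N'<2N-h-1$. At least two levels are single, so $|\lambda|^2m_j^2=\sigma m_j^2+x$ for two values of $j$. This gives $\sigma=1$, $x=0$ and $|\lambda|=1$. Then $|w_j|=m'_j$ for every $j$, so each $a_j$ is a real vector times a phase. A real rotation leaves one coupled state per level. The rival is the original model together with decoupled singlets.

For $N'=N=D$, Eq. (14) makes the solutions countable modulo the common phase. They form a semialgebraic set, so they are finite in number.

To find the local freedom, we linearize (10) at the original model. With $y_j=Bu_j$, this gives the real linear map $T:\mathbb R^N\to\mathbb R^D$,

$$
T(\delta x,\delta\theta_2,\dots,\delta\theta_N)=\sum_j\delta w_j\,y_jy_j^T,\qquad \delta w_j=\frac{\delta x}{2m_j}+im_j\delta\theta_j,\quad\delta\theta_1=0. \tag{15}
$$

The masses are distinct, so no nonzero $\delta w$ is a multiple of $(m_j)$. Apply (14) to $Y$, with $(n,h)$ replaced by $(r,0)$ and with $\omega$ on the unit sphere of $\mathbb R^N$. The unit sphere of $\ker T$ is generically empty or has dimension $N-1-D$. Since $\dim\ker T\ge N-D$, we obtain

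$$
{\rm rank}\,T=\min(N,D). \tag{16}
$$

The unconstrained models with given data $(\Pi_j,\Delta m^2_{jk})$ form an $N$-dimensional family, and (6) has codimension $D$.

- For $N\le D$, the map from constrained models to data is an immersion of codimension $D-N$. Locally there are exactly $D-N$ independent sum rules.
- For $N\ge D$, the implicit function theorem gives a family of solutions of dimension $N-D$, and no sum rule.

The second statement is immediate for $h=n$.

Finally, uniqueness does fail at $N=D$ when $h=0$ and $n\ge2$. Consider the models for which some representative $X$ has $|u_1|^2>\sum_{j\ge2}|u_j|^2$. They form an open set. It is nonempty, because $(m_1,u_1)\to(\epsilon^2m_1,u_1/\epsilon)$ preserves $L=0$.

Take $\sigma=1$, $w_2>0$ and $|w_j|^2=|w_1|^2+m_j^2-m_1^2$. The variables are $w_1\in\mathbb C$ and $N-2$ phases. For a symmetric $C$ not proportional to $u_1u_1^T$, define

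$$
F_s=w_1u_1u_1^T+s\sum_{j\ge2}w_ju_ju_j^T+(1-s)C,\qquad0\le s\le1.
$$

Source and target both have real dimension $N$. At any zero,

$$
|w_1||u_1|^2\le\sum_{j\ge2}(|w_1|+m_j)|u_j|^2+\|C\|,
$$

so the zeros stay in a compact set. Since $F_0$ has no zero, $F_1$ has degree zero. By (16), the original model generically contributes $\pm1$ to this degree. Hence there is a second solution.

We have proved the following result.

> **Theorem.** Let $N\ge\max(3,2n-h)$, and take a generic model with ${\rm rank}\,M_L\le h$. Among models with $N$ states that obey the same rank condition:
>
> 1. If $N<D$, the probabilities (5) determine the model uniquely, including the mass ordering, the absolute masses and all Majorana phases. The data obey $D-N$ independent sum rules.
> 2. If $N=D$, there are finitely many solutions. For $h=0$ and $n\ge2$ there are at least two, for almost all models in a nonempty open set.
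> 3. If $N>D$, the solutions near the model form a family of dimension $N-D$.
>
> In case 1, every rival obeying the rank condition with $N'<\min(D,\,2N-h-1)$ is the original model plus decoupled singlets. A different rival exists with $N'=2N-h-1$, and for $h=0$ it is Dirac.

For $h=n$, the $N$ free parameters are the absolute mass and the $N-1$ Majorana phases, in agreement with [2]. For $h=0$, the threshold $N=D$ corresponds to $n^2$ right-handed neutrinos.

Standard matter effects do not remove the families in case 3 or the Dirac rival. For $\sigma=1$ the active block of the vacuum evolution operator changes only by a phase. The potential acts only on the active fields, so the same is true of every term of the Dyson series.

Table I lists the consequences for three flavors.

**Table I: Generic outcome for three active flavors**

| Light singlets $n_s$ | $M_L$ | $D$ | Sum rules | Mass matrix |
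|---|---|---|---|---|
| 3 to 8 | zero | 12 | $9-n_s$ | unique |
| 9 | zero | 12 | 0 | finitely many |
| 10 or more | zero | 12 | 0 | $n_s-9$ free parameters |
| 2 | one heavy singlet | 6 | 1 | unique |
| 3 | one heavy singlet | 6 | 0 | finitely many |
| 1 | two heavy singlets | 2 | 0 | 2 free parameters |
| any | arbitrary | 0 | 0 | $n_s+3$ free parameters |

## V. Explicit Formulas in Three Generations

In this section, $u_j$ denotes the columns of the measured mixing matrix $\tilde V$ in any phase convention. For single states, $V_{\alpha j}=\tilde V_{\alpha j}e^{i\phi_j}$ and $w_j=m_je^{2i\phi_j}$. We write $[ijk]=\det(u_i,u_j,u_k)$ and assume that none of these determinants vanishes.

Contracting $M_L^*=\sum_jw_ju_ju_j^T$ with two cross products gives

$$
\sum_jw_j[abj][cdj]=(u_a\times u_b)^TM_L^*\,(u_c\times u_d). \tag{17}
$$

First, let $M_L=0$ and let there be at most five mass levels. We can choose $a,b,c,d$ so that only one term of (17) survives. Hence every $w_j$ vanishes. Thus 3+1 or 3+2 oscillations with nonzero determinants would force neutrinos to be *Dirac* particles, unless there is a left-handed Majorana mass. This is opposite to the suggestion of [5]. The minimal 3+2 model [10] escapes the conclusion because its four massive columns are coplanar.

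Next, let $M_L=0$ with six levels. A nonzero $w$ exists exactly when the six matrices $u_ju_j^T$ are linearly dependent. Equivalently, a nonzero quadratic form vanishes at all six $u_j$. The forms that vanish at $u_1,\dots,u_4$ are spanned by $[12u][34u]$ and $[13u][24u]$. The condition is therefore

$$
[125][345][136][246]=[126][346][135][245]. \tag{18}
$$

It says that the six columns lie on a conic in the complex projective plane. This geometry is the classical theory of self-associated points [17]. If (18) fails, neutrinos are again Dirac.

If (18) holds, $w$ is unique up to a factor, and (17) gives

$$
R_k\equiv\frac{w_k}{w_1}=-\frac{[ab1][cd1]}{[abk][cdk]},\qquad\{a,b,c,d\}=\{2,\dots,6\}\setminus\{k\}. \tag{19}
$$

With exactly three right-handed neutrinos, every level is a single state and $|w_j|=m_j$. We obtain, for $k=2,\dots,6$,

$$
m_1^2=\frac{\Delta m^2_{k1}}{|R_k|^2-1},\qquad m_k=m_1|R_k|,\qquad e^{2i(\phi_k-\phi_1)}=\frac{R_k}{|R_k|}. \tag{20}
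$$

Therefore **the data come from three right-handed neutrinos with $M_L=0$ if and only if (18) holds and the five expressions for $m_1^2$ are equal and positive.** For sufficiency, define the masses and phases by (20) and complete $V$ to a unitary matrix. Then $M=U^*\hat mU^\dagger$ has $M_L=0$.

These are two plus four real sum rules. The reversed spectrum, $\sigma=-1$, has the same $|R_k|$ and opposite $\Delta m_{k1}^2$. It gives a negative $m_1^2$, so the ordering is fixed without matter effects.

With $R_1=1$, the flipping probability of [5] becomes

$$
P(\nu_{\alpha L}\to\nu_{\beta L}^c)=m_1^2\,\Big|\sum_{j=1}^6R_j\tilde V_{\alpha j}\tilde V_{\beta j}\frac{\sin E_jt}{E_j}\Big|^2, \tag{21}
$$

in which every parameter comes from ordinary oscillations.

Here $\min(D,2N-1)=11$. By the theorem, no other model with $M_L=0$ and at most seven singlets reproduces generic probabilities of this model, whereas a Dirac model with eight does. This is the sharp form of the inference proposed in [5].

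The $\tau$ channels are needed only to remove a discrete ambiguity. By the argument with the group $G$, the $e$ and $\mu$ rows alone form a generic model with $n=2$ and $N=D=6$. Thus $P_{ee}$, $P_{\mu\mu}$ and $P_{\mu e}$ leave finitely many choices for these rows and the masses. By (14), none has a massless state.

For each choice, let $\Lambda$ be the span of the two rows, and let $\Lambda^\perp$ be its orthogonal space for the bilinear form $\hat m$. The $\tau$ row must be isotropic in the nondegenerate two-dimensional space $\Lambda^\perp/\Lambda$, which has exactly two isotropic lines. Orthonormality then fixes it up to a phase. Hence these three channels determine all 18 parameters up to finitely many choices.

Last, let one of the three right-handed neutrinos be heavy, so that $N=5$ and $h=1$. Sylvester's inequality excludes $w_j=0$. Let the two columns of $Z$ span $\ker\tilde V$, and let $z_j^T$ be its rows. Put $\langle jk\rangle=\det(z_j,z_k)$. These are nonzero, because any three $u_j$ are independent.

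The equation $\tilde VW\tilde V^Ta=0$ means that $W\tilde V^Ta=Zc$ for some $c$. For a given $c$, such an $a$ exists exactly when $Z^TW^{-1}Zc=0$. So $M_L$ and $Z^TW^{-1}Z$ have the same nullity, and ${\rm rank}\,M_L\le1$ is equivalent to $\sum_jz_jz_j^T/w_j=0$.

The three forms $\langle a\,\cdot\rangle\langle b\,\cdot\rangle$, for distinct $a,b\in\{3,4,5\}$, are a basis of the binary quadratic forms. Contracting with them gives, for $\{a,b,k\}=\{3,4,5\}$,

$$
\frac1{w_k}=\frac{p_k}{w_1}+\frac{q_k}{w_2},\qquad p_k=-\frac{\langle a1\rangle\langle b1\rangle}{\langle ak\rangle\langle bk\rangle},\qquad q_k=-\frac{\langle a2\rangle\langle b2\rangle}{\langle ak\rangle\langle bk\rangle}. \tag{22}
$$

Taking moduli, with $\chi=2(\phi_2-\phi_1)$, we find

$$
\frac1{m_k^2}=\frac{|p_k|^2}{m_1^2}+\frac{|q_k|^2}{m_2^2}+\frac{2\,{\rm Re}(p_kq_k^*e^{i\chi})}{m_1m_2},\qquad k=3,4,5. \tag{23}
$$

Since $m_j^2=m_1^2+\Delta m_{j1}^2$, these are three real equations for $m_1$ and $\chi$. Their solvability is necessary and sufficient for this model, and the theorem makes the solution generically unique. Equation (22) then gives the other phases. Oscillations thus predict the light-neutrino contribution to neutrinoless double beta decay, $m_{\beta\beta}=|\sum_jw_j\tilde V_{ej}^2|$.

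Table II collects the counting for $n$ light right-handed neutrinos. The Lagrangian count agrees with [9,10]. For $n=3$ all six physical phases are fixed by oscillations, including the two classified as Majorana phases in [9].

**Table II: $n$ active and $n$ right-handed neutrinos with $M_L=0$**

| Generations | Oscillation parameters | Lagrangian parameters | Sum rules | Fewest singlets in a Dirac rival |
|---|---|---|---|---|
| 1 | 2 | 2 | 0 | 2 |
| 2 | 10 | 8 | 2 | 5 |
| 3 | 24 | 18 | 6 | 8 |
| $n$ | $3n^2-n$ | $2n^2$ | $n^2-n$ | $3n-1$ |

## VI. Summary

We have determined when ordinary oscillations fix a mass matrix with both Dirac and Majorana terms. The answer is decided by comparing the number of light states with $(n-h)(n-h+1)$. With three flavors and $M_L=0$, the mass matrix is generically unique for three to eight right-handed neutrinos. It has finitely many possible values for nine, and a continuum for ten or more.

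For three right-handed neutrinos, Eqs. (18)–(20) give a complete test of the model and all its parameters. The Majorana phases need no channel suppressed by $m^2/E^2$. Passing the test generically implies Majorana neutrinos if $M_L=0$ and there are at most seven singlets, and this number cannot be increased.

These results concern exact probabilities, generic parameters and the tree-level rank condition. Small active-sterile mixing makes some of the determinants small and amplifies experimental errors. We have not estimated the precision that an experiment would need.
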